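\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Maximal coupling from the past for nonhomogeneous Markov chains and hidden Markov models on general state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whiteley and Lee proved that backward products of finite stochastic matrices are weakly ergodic exactly when coupling from the past succeeds. We establish this characterization on arbitrary standard Borel spaces, with no further hypothesis, by constructing a backward coupling which is maximal for all starting and finishing times at once. Its coalescence probabilities are the Doeblin coefficients of the backward products, for which we give a dimension-free bound in terms of Dobrushin coefficients. Couplings which use one independent random map per time step do not suffice, and we determine how fast the state spaces may grow before they fail. For hidden Markov models, the construction yields a sampler which accesses a stochastically minimal number of observations and terminates whenever any exact sampler does.
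\end{abstract}

\section{Introduction}

Coupling From the Past (CFTP), due to \citet{PW}, turns coalescence of the trajectories of a Markov chain into exact samples from its invariant law. For homogeneous chains, \citet{FT} identified uniform ergodicity as the condition under which this is possible. \citet{WL} found the nonhomogeneous counterpart on a finite state space: CFTP succeeds if and only if the backward products of the transition matrices are weakly ergodic. They closed by asking how much of their theory survives without finiteness.

We answer this question for arbitrary standard Borel spaces. The characterization remains true, but the coupling has to be changed. The coupling which we put in its place is optimal, and as far as we know this is new for finite spaces too.

\subsection{Backward products on general spaces}

Let $\T=\{\ldots,-1,0\}$. For each $n\in\T$, let $E_n$ be a nonempty standard Borel space and let $M_n$ be a Markov kernel from $E_{n-1}$ to $E_n$. The \emph{backward products} of $M=(M_n)_{n\in\T}$ are
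\[
M_{k,k}:=Id,\qquad M_{n,k}:=M_{n+1}M_{n+2}\cdots M_k,\quad n<k.
\]
A \emph{sequence of absolute probabilities} is a family $\pi=(\pi_n)_{n\in\T}$ of probability measures with $\pi_{n-1}M_n=\pi_n$ for all $n$. We write $\Pi_M$ for the set of these sequences, which may be empty. For $\pi\in\Pi_M$, $\bP_\pi$ is the law of the Markov chain $(X_n)_{n\in\T}$ with kernels $M$ and marginals $\pi$.

We call $M$ \emph{weakly ergodic} if, for every $k\in\T$ and every measurable $A\subset E_k$,
\begin{equation}\label{eq:weak}
\lim_{n\to-\infty}\ \sup_{x,x'\in E_n}|M_{n,k}(x,A)-M_{n,k}(x',A)|=0.
\end{equation}
When the $E_n$ are all the same finite set, this is the classical definition. No uniformity in $A$ is required.

\subsection{Perfect sampling and maximal coupling}

A backward coupling runs a copy of the chain from every point of space and time. Its coalescence time $T_k$ records how far back one must go for all copies to agree from time $k$ onwards, and it is \emph{successful} if every $T_k$ is a.s.\ finite. Theorem~1 of \citet{WL} concerns the \emph{independence coupling}, in which the copies move by random maps $\Phi_n$ whose values $\Phi_n(x)\sim M_n(x,\cdot)$ are all independent.

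Our main result, Theorem~\ref{thm:main}, provides for every $M$ a backward coupling such that
\begin{equation}\label{eq:intro}
\bQ(T_k\ge n)=\alpha(M_{n,k})\qquad\text{for all }n<k\le0,
\end{equation}
where $\alpha(K)$ is the mass of the largest measure lying below every $K(x,\cdot)$. No coupling does better for any pair $(n,k)$. This coupling is successful if and only if $M$ is weakly ergodic, and it then produces a path with law $\bP_\pi$, where $\pi$ is the only member of $\Pi_M$. For every $m$ between $n$ and $k$ it satisfies
\[
\beta(M_{n,k})\le\bQ(T_k<n)\le\beta(M_{n,m})+\beta(M_{m,k}),
\]
where $\beta$ is Dobrushin's coefficient.

One might hope to keep the form of the original theorem, with a better choice of independent maps $\Phi_n$. Theorem~\ref{thm:maps} shows that this is impossible, even on a countable space. Suppose that time is cut into blocks on each of which $\beta\le1/2$, and that there are $s_i$ states at the end of the $i$th block. The independence coupling succeeds if $\sum_i1/s_i=\infty$. For every sequence with $\sum_i1/s_i<\infty$, there is a chain on which all choices of independent maps fail. The relation between success and tail triviality is the subject of Theorem~\ref{thm:tail}.

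\subsection{Hidden Markov models}

In a hidden Markov model (HMM), the signal is a nonhomogeneous Markov chain conditionally on the observations. \citet{WL} used this to sample the signal exactly, given infinitely many observations, while accessing only finitely many. Theorem~\ref{thm:hmm} extends their characterization of success to general signal spaces. Theorem~\ref{thm:opt} then treats all samplers, whether or not they come from a coupling. It determines when an exact sampler exists and exhibits one which is optimal. This sampler terminates in both of the examples which \citet{WL} give of failure of their method.

Section~\ref{sec:prelim} characterizes weak ergodicity. Section~\ref{sec:perfect} constructs the coupling and treats independent maps. Sections~\ref{sec:tail} and~\ref{sec:hmm} concern tail triviality and HMMs, and Section~\ref{sec:disc} contains examples. Some proofs are deferred to the appendix.

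\section{Preliminaries}\label{sec:prelim}

We write $|\nu|$ for the mass of a measure $\nu$, and $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$. We use two standard facts about kernels on standard Borel spaces \citep{Kal}. Lebesgue decompositions, densities and disintegrations can be chosen to depend measurably on a parameter. Also, a draw from a kernel can be realized as a measurable function of its argument and a uniform random variable.

For a Markov kernel $K$ there is a largest measure $\underline K$ such that $\underline K\le K(x,\cdot)$ for all $x$, and
\begin{equation}\label{eq:countable}
\underline K=\bigwedge_{i\in\mathbb N}K(x_i,\cdot)\quad\text{for some sequence }(x_i).
\end{equation}
To see this, choose $(x_i)$ to minimize the mass of the right side; the minimum is attained because a countable union of sequences is countable. Adding one more point cannot lower the mass, so this measure lies below every $K(x,\cdot)$. The coefficients of Doeblin and Dobrushin are
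\[
\alpha(K):=|\underline K|,\qquad\beta(K):=\sup_{x,x'}\|K(x,\cdot)-K(x',\cdot)\|.
\]
It is elementary that $\beta(K)\le1-\alpha(K)$, that $\beta(KL)\le\beta(K)\beta(L)$, and that
\begin{equation}\label{eq:mono}
\underline L\le\underline{KL},\qquad\underline K\,L\le\underline{KL}.
\end{equation}
There is no dimension-free bound on $1-\alpha(K)$ in terms of $\beta(K)$. If there are $s\ge 3$ states and $K(x,\cdot)$ is uniform on those other than $x$, then $\beta(K)=1/(s-1)$ but $\alpha(K)=0$. The two propositions of this section show that the discrepancy disappears for products.

A sequence of \emph{finitely additive} absolute probabilities is a family of finitely additive probabilities such that $\pi_{n-1}(M_nf)=\pi_n(f)$ for all $n$ and all bounded measurable $f$.

\begin{prop}\label{prop:weak}
The following are equivalent.
\begin{enumerate}
\item $M$ is weakly ergodic.
\item There is exactly one sequence of finitely additive absolute probabilities.
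\item $\lim_{n\to-\infty}\beta(M_{n,k})=0$ for all $k$.
\item $\sum_i(1-\beta(M_{n_{i+1},n_i}))=\infty$ for some strictly decreasing sequence $(n_i)$ in $\T$.
\item $\lim_{n\to-\infty}\alpha(M_{n,k})=1$ for all $k$.
\end{enumerate}
When they hold, $\Pi_M$ has exactly one member $\pi$, and $\sup_x\|M_{n,k}(x,\cdot)-\pi_k\|\to0$ for all $k$.
\end{prop}

For a fixed finite space this is classical; see \citet{Sen} and \citet{CL}. For a homogeneous chain, 3$\Leftrightarrow$5 is the equivalence of uniform ergodicity with Doeblin's condition, and 1$\Rightarrow$3 is a phenomenon of the kind studied by \citet{Lotz}. The idea of obtaining a common minorant by composing kernels comes from the theory of small sets \citep{Orey,RR}.

\begin{proof}
The implications 5$\Rightarrow$3$\Rightarrow$1 are immediate, and 3$\Leftrightarrow$4 follows from submultiplicativity of $\beta$. For bounded measurable $f$, the interval
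\[
I_{n,k}(f):=\Big[\inf_xM_{n,k}f(x),\ \sup_xM_{n,k}f(x)\Big]
\]
shrinks as $n$ decreases.

1$\Leftrightarrow$2. Fix a free ultrafilter on $\T$. For any points $x_n\in E_n$, the limits of $M_{n,k}f(x_n)$ along the ultrafilter define a sequence of finitely additive absolute probabilities. Every such sequence satisfies $\pi_k(f)\in I_{n,k}(f)$ for all $n\le k$, so 1 implies 2. If \eqref{eq:weak} fails for $(k,A)$, there are $\delta>0$ and points $x_n,x_n'$ with $M_{n,k}(x_n,A)-M_{n,k}(x_n',A)\ge\delta$ for all $n\le k$. These points give two different sequences.

1$\Rightarrow$5. Let $\pi$ be the sequence in 2. By uniform approximation of $f$ by simple functions, $I_{n,k}(f)$ shrinks to the point $\pi_k(f)$. In particular $\pi_k$ is a setwise limit of probability measures, so it is countably additive by the Vitali--Hahn--Saks--Nikodym theorem. Thus $\Pi_M=\{\pi\}$.

Fix $k$ and $\epsilon>0$. There is $m<k$ such that, for every $y\in E_m$, the part of $M_{m,k}(y,\cdot)$ which is singular to $\pi_k$ has mass at most $\epsilon$. Otherwise, for each $n<k$ we could find $x_n$ and a $\pi_k$-null set $N_n$ with $M_{n,k}(x_n,N_n)>\epsilon$, and \eqref{eq:weak} would fail for the null set $\bigcup_nN_n$.

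Let $p(y,\cdot)$ be a jointly measurable density of the absolutely continuous part of $M_{m,k}(y,\cdot)$, and put $q(z):=\int\pi_m(dy)p(y,z)$. Then $\pi_k(q)\ge1-\epsilon$. For $n<m$, let $(x_{n,i})_i$ realize $\underline{M_{n,k}}$ as in \eqref{eq:countable}, and put
\[
q_n(z):=\inf_i\int M_{n,m}(x_{n,i},dy)\,p(y,z).
\]
Since $q_n\pi_k\le M_{n,k}(x_{n,i},\cdot)$ for all $i$, we have $\alpha(M_{n,k})\ge\pi_k(q_n)$. For every $z$ and $c<\infty$, the interval $I_{n,m}(p(\cdot,z)\wedge c)$ shrinks to $\pi_m(p(\cdot,z)\wedge c)$. Hence $\liminf_nq_n\ge q$, and Fatou's lemma gives $\liminf_n\alpha(M_{n,k})\ge1-\epsilon$.

The last assertion follows from 3, because $\pi_k=\pi_nM_{n,k}$.
\end{proof}

The next proposition, proved in the appendix, makes 3$\Rightarrow$5 quantitative. Section~\ref{sec:sharp} shows that it cannot be improved by a constant factor.

\begin{prop}\label{prop:product}
For any Markov kernels $K_1,\ldots,K_r$ which can be composed,
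\[
1-\alpha(K_1\cdots K_r)\le\sum_{j=1}^r\prod_{i\ne j}\beta(K_i).
\]
\end{prop}

\section{Perfect sampling for nonhomogeneous chains}\label{sec:perfect}

\subsection{Background}

Perfect samplers for finite nonhomogeneous chains were given by \citet{GT} for chains conditioned to avoid a set, and by \citet{Ste} when $\inf_n\alpha(M_n)>0$. The theorem of \citet{WL} is the most general result known to us.

For a single kernel $K$, it is classical that $\alpha(K)$ is the largest probability with which draws from all the $K(x,\cdot)$ can be made to agree \citep[Chapter~3]{Tho}; see \citet{MS} and \citet{LLMS} for recent accounts. Couplings of two trajectories which are maximal at all later times go back to \citet{Gri} and \citet{Gol}, and the measures $a_k-a_{k-1}M_k$ used below come from that theory. Sampling one variable from an increasing sequence of minorants is a device of \citet{Kalikow} and \citet{CFF}. Our construction combines the two ideas, so that the starting and finishing times can both vary and the kernels are read in order.

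\subsection{The coupling}

A \emph{backward coupling} consists of the following objects, defined on a probability space with measure $\bQ$:
\begin{itemize}
\item for each $n\in\T$ and $x\in E_n$, a Markov chain $X^{n,x}=(X^{n,x}_k)_{n\le k\le0}$ with kernels $M$ and $X^{n,x}_n=x$;
\item for each $k\in\T$, a random time $T_k$ with $-\infty\le T_k<k$, such that on $\{T_k\ge n\}$ all the chains $X^{m,x}$ with $m\le n$ coincide at times $k,\ldots,0$.
\end{itemize}
It is \emph{successful} if $\bQ(T_k>-\infty)=1$ for all $k$. The main result of the paper is the following.

\begin{thm}\label{thm:main}
Let $M$ be any sequence of Markov kernels on standard Borel spaces.
\begin{enumerate}
\item Every backward coupling satisfies $\bQ(T_k\ge n)\le\alpha(M_{n,k})$ for all $n<k$. There is a backward coupling, which we call \emph{maximal}, attaining equality for all $n<k$. It decides whether $T_k\ge n$, and if so computes the common path at times $k,\ldots,0$, using only the kernels $M_{n+1},\ldots,M_0$.
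\item The maximal coupling is successful if and only if $M$ is weakly ergodic. In that case its common path has law $\bP_\pi$, where $\Pi_M=\{\pi\}$.
\item For any $n=m_0<\cdots<m_r=k$, the maximal coupling satisfies
\[
\beta(M_{n,k})\le\bQ(T_k<n)\le\sum_{j=1}^r\prod_{i\ne j}\beta(M_{m_{i-1},m_i}).
\]
\end{enumerate}
\end{thm}

\begin{rem}
If $M_n=K$ for all $n$, part 3 gives $\bQ(T_0<-mr)\le r\beta(K^m)^{r-1}$ for all $m$ and $r$. Hence $\lim_t\bQ(T_0<-t)^{1/t}=\lim_t\beta(K^t)^{1/t}$. Coalescence of all trajectories therefore occurs at exactly the exponential rate of mixing.
\end{rem}

\begin{rem}
The upper bound in part 1 is not confined to couplings. Consider any randomized procedure which reads $M_0,M_{-1},\ldots$ in order and returns a draw from $\pi_k$ on every weakly ergodic input. For $n<k$, let $\lambda$ be the law of its output on the event that it stops before reading $M_n$. Replace each $M_j$, $j\le n$, by a kernel which sends everything to one point, this point being $x$ when $j=n$. Then $\lambda$ is unchanged and $\pi_k$ becomes $M_{n,k}(x,\cdot)$. So $\lambda\le M_{n,k}(x,\cdot)$ for every $x$, and $|\lambda|\le\alpha(M_{n,k})$.
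\end{rem}

We shall build the common path backwards from time $0$, prolonging it as far as possible after each new kernel is read. Lemma~\ref{lem:extend} describes one such step, and Proposition~\ref{prop:alg} iterates it.

Adjoin a time $1$, with $E_1=\{*\}$ and $M_1$ the only kernel from $E_0$ to $E_1$. A \emph{suffix} is a path $(z_\tau,\ldots,z_1)$ beginning at some time $\tau\le1$. For a measure $\nu$ on $E_k$, write
\[
[\nu]_k:=\nu(dz_k)M_{k+1}(z_k,dz_{k+1})\cdots M_1(z_0,dz_1),
\]
which is a measure on the suffixes beginning at time $k$. Call a sequence $a=(a_k)_{k\le1}$ of measures on the spaces $E_k$ \emph{admissible} if $a_1=\delta_*$, if $a_{k-1}M_k\le a_k$ for all $k$, and if $a_k=0$ for all sufficiently negative $k$. For admissible $a$, define
\[
\Lambda_a:=\sum_{k\le1}\,[a_k-a_{k-1}M_k]_k.
\]
The sum $\sum_{j\le k}(a_j-a_{j-1}M_j)M_{j,k}$ telescopes to $a_k$. So $\Lambda_a$ is a probability measure, and
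\begin{equation}\label{eq:telescope}
\Lambda_a\big(\tau\le k,\ (z_k,\ldots,z_1)\in\cdot\,\big)=[a_k]_k.
\end{equation}

Let $a$ and $a'$ be admissible with $a\le a'$ termwise. Put
\[
d_k:=a'_k-a_k,\qquad r_k:=a'_k-a_{k-1}M_k.
\]
Then
\begin{equation}\label{eq:balance}
r_k-d_{k-1}M_k=a'_k-a'_{k-1}M_k\ge0.
\end{equation}
Thus the $z$-marginal of $d_{k-1}(dw)M_k(w,dz)$ is at most $r_k$. By disintegration there is a sub-Markov kernel $B_k$ from $E_k$ to $E_{k-1}$ such that
\begin{equation}\label{eq:B}
r_k(dz)B_k(z,dw)=d_{k-1}(dw)M_k(w,dz).
\end{equation}
We take $B_k=0$ when $d_{k-1}=0$. On countable spaces, $B_k(z,w)=d_{k-1}(w)M_k(w,z)/r_k(z)$.

To \emph{extend a suffix from $a$ to $a'$}, repeat the following step. If the suffix begins with $z$ at time $k$, stop with probability $1-B_k(z,E_{k-1})$. Otherwise prepend a point $w$ drawn from the normalization of $B_k(z,\cdot)$. The procedure ends because $B_k=0$ for all sufficiently negative $k$.

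\begin{lem}\label{lem:extend}
Extending a suffix with law $\Lambda_a$ from $a$ to $a'$ produces a suffix with law $\Lambda_{a'}$.
\end{lem}

\begin{proof}
Consider the event that at some moment the suffix begins at time $k$, and let $V_k$ be the law, on this event, of the suffix at that moment. We show by downward induction that $V_k=[r_k]_k$.

For $k=1$ the event can occur only initially, so $V_1=[a_1-a_0M_1]_1=[r_1]_1$. Suppose that $V_k=[r_k]_k$. The suffix begins at time $k-1$ either initially or after a point has been prepended at time $k$, and these possibilities are exclusive. By the definition of $\Lambda_a$ and by \eqref{eq:B},
\[
V_{k-1}=[a_{k-1}-a_{k-2}M_{k-1}]_{k-1}+[d_{k-1}]_{k-1}=[r_{k-1}]_{k-1}.
\]
This completes the induction. By \eqref{eq:B}, the part of $V_k$ on which the procedure stops is $[r_k-d_{k-1}M_k]_k$. By \eqref{eq:balance}, these parts add up to $\Lambda_{a'}$.
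\end{proof}

\begin{algorithm}[h]
\caption{Maximal coupling from the past}\label{alg}
input: admissible sequences $a^{(0)}\le a^{(-1)}\le\cdots$, with $a^{(n)}_k=0$ for $k\le n$\\
start with the suffix $Z_1=*$\\
for $n=-1,-2,\ldots$\\
\hspace*{2em}extend the current suffix from $a^{(n+1)}$ to $a^{(n)}$, using fresh random numbers\\
\hspace*{2em}denote the result by $(Z_{\tau_n},\ldots,Z_1)$\\
set $T_k=\sup\{n:\tau_n\le k\}$, with $\sup\emptyset=-\infty$; the variable $Z_k$ is available after stage $T_k$
\end{algorithm}

\begin{prop}\label{prop:alg}
In Algorithm~\ref{alg}, $T_k<k$ and
\[
\bQ\big(T_k\ge n,\ (Z_k,\ldots,Z_1)\in\cdot\,\big)=[a^{(n)}_k]_k,\qquad n<k\le0.
\]
The stages up to and including $n$ use only $a^{(0)},\ldots,a^{(n)}$ and $M_{n+1},\ldots,M_0$.
\end{prop}

\begin{proof}
The initial suffix has law $\Lambda_{a^{(0)}}$, so by Lemma~\ref{lem:extend} the suffix after stage $n$ has law $\Lambda_{a^{(n)}}$. At that stage $B_k=0$ for $k\le n+1$. This gives $\tau_n>n$, hence $T_k<k$, and also the last assertion. Suffixes only grow, so $\{T_k\ge n\}=\{\tau_n\le k\}$. Now apply \eqref{eq:telescope}.
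\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any backward coupling, and fix $n<k$ and $x_0\in E_n$. The measure $\bQ(T_k\ge n,X^{n,x_0}_k\in\cdot)$ does not change if $x_0$ is replaced by another point $x$. It therefore lies below every $M_{n,k}(x,\cdot)$, and its mass is at most $\alpha(M_{n,k})$.

To construct the maximal coupling, run Algorithm~\ref{alg} with
\[
a^{(n)}_k:=\underline{M_{n,k}},\qquad n<k\le0.
\]
By \eqref{eq:mono} these sequences are admissible and increase as $n$ decreases. Proposition~\ref{prop:alg} gives \eqref{eq:intro} and the assertion about which kernels are used.

It remains to define the trajectories. Given $(n,x)$, let $b_k:=M_{n,k}(x,\cdot)$ for $n\le k\le1$, and $b_k:=0$ for $k<n$. Then $b$ is admissible, $b\ge a^{(n)}$, and $\Lambda_b=[\delta_x]_n$. Take a copy of the suffix after stage $n$ and extend it from $a^{(n)}$ to $b$, using a separate sequence of uniform variables. For $n=0$ we use the initial suffix, with $\tau_0=1$. Let $X^{n,x}$ be the result, with its last coordinate deleted. By Lemma~\ref{lem:extend}, this is a Markov chain with kernels $M$ started from $x$ at time $n$. On the null event where it does not begin in this way, redefine its coordinates before $\tau_n$ so that it does.

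Extension never alters existing coordinates, so $X^{n,x}_j=Z_j$ for all $x$ and all $j\ge\tau_n$. On $\{T_k\ge n\}$ we have $\tau_m\le k$ for every $m\le n$. Thus we have a backward coupling, with common path $Z$. This proves part 1.

By \eqref{eq:intro}, success is equivalent to condition 5 of Proposition~\ref{prop:weak}, and hence to weak ergodicity. In that case $\underline{M_{n,k}}\le\pi_nM_{n,k}=\pi_k$, and the mass of the left side tends to $1$. Letting $n\to-\infty$ in Proposition~\ref{prop:alg} shows that $(Z_k,\ldots,Z_1)$ has law $[\pi_k]_k$ for every $k$. This proves part 2. Part 3 follows from \eqref{eq:intro}, the inequality $\beta\le1-\alpha$, and Proposition~\ref{prop:product}.
\end{proof}

\subsection{Couplings by independent maps}

A backward coupling is \emph{by independent maps} if
\[
X^{n,x}_k=\Phi_{n,k}(x),\qquad\Phi_{n,k}:=\Phi_k\circ\cdots\circ\Phi_{n+1},
\]
where $\Phi_n=f_n(\cdot,U_n)$ for measurable functions $f_n$ and independent random variables $U_n$, and $\Phi_n(x)\sim M_n(x,\cdot)$. The values of a single map may depend on one another in any way. In the independence coupling they too are independent, and $T_k$ is the largest $n<k$ for which $\Phi_{n,k}$ is constant.

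\begin{thm}\label{thm:maps}
\leavevmode
\begin{enumerate}
\item $M$ is weakly ergodic if and only if there are times $0=n_0>n_1>\cdots$ such that the chain with kernels $M_{n_{i+1},n_i}$ has a successful coupling by independent maps.
\item Suppose that the $E_n$ are finite. Let $n_0>n_1>\cdots$ be any times, and put $s_i:=\card(E_{n_i})$. The independence coupling satisfies
\[
\bQ(T_{n_0}<n_r)\le4\Bigg(\sum_{i=0}^{r-1}\frac{(1-\beta(M_{n_{i+1},n_i}))^2}{s_i}\Bigg)^{-1}.
\]
\item Let $s_0,s_1,\ldots\ge2$ be any integers. There are finite spaces, kernels and times $0=n_0>n_1>\cdots$, with $\card(E_{n_i})=s_i$ and $\beta(M_{n_{i+1},n_i})=0$, such that every coupling by independent maps satisfies
\[
\bQ(T_0<n_r)\ge\prod_{i=0}^{r-1}\Big(1-\frac1{s_i}\Big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
For blocks with $\beta\le1/2$, parts 2 and 3 show that $\sum_i1/s_i=\infty$ is exactly the condition on the sizes which guarantees success. On a fixed space with $s$ points, of order $s$ blocks suffice, and this order cannot be improved by any choice of independent maps. The proof of \citet{WL} gives a coalescence probability smaller than $s^{-s}$ per block. In the example of part 3, the maximal coupling needs one block.
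\end{rem}

\begin{rem}
Coalescence times of reversible chains have been bounded in terms of hitting times by \citet{Oli} and, for time-dependent kernels, by \citet{SS}. That Markovian couplings can be inefficient was studied by \citet{BK}. Our example exploits the fact that a matrix with only one nondegenerate row has only one representation by a random map, as noted by \citet[Section~2]{GH}.
\end{rem}

Part 2 rests on the following estimate, which is proved in the appendix.

\begin{lem}\label{lem:indep}
Suppose that the $E_n$ are finite. Let $n<k$, let $S\subset E_n$ have $D+1\ge1$ points, and put $c:=(1-\beta(M_{n,k}))^2/(4\card(E_k))$. Under the independence coupling,
\[
\bE[\card(\Phi_{n,k}(S))-1]\le\frac D{1+cD}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
1. If $M$ is weakly ergodic, Proposition~\ref{prop:weak} lets us choose the times so that each $K=M_{n_{i+1},n_i}$ has $\alpha(K)\ge1/2$. For each block independently, use the multigamma coupler of \citet{MG}. With probability $\alpha(K)$, send all points to one draw from $\underline K/\alpha(K)$. Otherwise use a random map representing the kernel $(K-\underline K)/(1-\alpha(K))$. Almost surely the first case occurs infinitely often, so the coupling is successful. Conversely, success and Theorem~\ref{thm:main} give $\beta(M_{n,n_i})\to0$ for every $i$, and therefore $\beta(M_{n,k})\to0$ for every $k$.

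2. The functions $g_c(D):=D/(1+cD)$ are increasing and concave on $[0,\infty)$, and satisfy $g_c\circ g_{c'}=g_{c+c'}$ and $g_c\le1/c$. Apply Lemma~\ref{lem:indep} to the blocks in turn, using their independence and Jensen's inequality. The expectation of $\card(\Phi_{n_r,n_0}(E_{n_r}))-1$ is then at most the stated bound, and Markov's inequality finishes the proof.

3. Put $n_{i+1}:=n_i-s_{i+1}$, and let $E_{n_i}$ be a copy of $\{1,\ldots,s_i\}$, different copies being disjoint. For $0<t<s_{i+1}$, the space at time $n_{i+1}+t$ consists of $E_{n_i}$ together with the points $t+1,\ldots,s_{i+1}$ of $E_{n_{i+1}}$. For $1\le t\le s_{i+1}$, the kernel $M_{n_{i+1}+t}$ sends the point $t$ of $E_{n_{i+1}}$ to a uniform point of $E_{n_i}$, and fixes all other points. Every row of $M_{n_{i+1},n_i}$ is then uniform, so $\beta(M_{n_{i+1},n_i})=0$.

Take any coupling by independent maps. Distinct points of $E_{n_{i+1}}$ jump at distinct times, so they are moved by different maps. Their images in $E_{n_i}$ are therefore independent and uniform. Two trajectories which are distinct at time $n_r$ are thus still distinct at time $0$ with probability $\prod_{i<r}(1-1/s_i)$.
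\end{proof}

\begin{cor}
Let $(\ell_n)_{n\in\T}$ be positive integers. Every weakly ergodic $M$ with $\card(E_n)\le\ell_n$ for all $n$ has a successful coupling by independent maps if and only if $\liminf_{n\to-\infty}\ell_n<\infty$. There is also a weakly ergodic $M$ on the fixed space $\mathbb N$ which has no such coupling.
\end{cor}

\begin{proof}
Suppose that the lower limit is finite, and fix $k$. We can choose $k\ge n_0>n_1>\cdots$ with $s_i$ bounded and $\beta(M_{n_{i+1},n_i})\le1/2$. For the independence coupling, part 2 gives $T_k\ge T_{n_0}>-\infty$ a.s.

If $\ell_n\to\infty$, take the example of part 3 with $s_i=2^{i+1}$, so that $\prod_i(1-1/s_i)>0$. Block $i$ uses at most $s_i+s_{i+1}$ states at any time. Move it far enough into the past that $\ell_n\ge s_i+s_{i+1}$ at all times up to its end. Fill the gaps between blocks with identity kernels, and use one-point spaces after block $0$. The chain is weakly ergodic, and the coalescence time at the end of block $0$ is infinite with positive probability.

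For the last assertion, identify each space of this example with a subset of $\mathbb N$, and give all the added states the transition law of one of the original states.
\end{proof}

\section{Tail triviality and absolute probabilities}\label{sec:tail}

Let $\mathcal T:=\bigcap_n\sigma(X_j;j\le n)$ be the tail $\sigma$-algebra of the coordinate process. On a finite space, Theorem~2 of \citet{WL} identifies weak ergodicity with \emph{simultaneous tail triviality}:
\begin{equation}\label{eq:tail}
\bP_\pi(A)=\bP_\pi(A)^2=\bP_{\tilde\pi}(A)\qquad\text{for all }\pi,\tilde\pi\in\Pi_M,\ A\in\mathcal T.
\end{equation}
In general one must also prevent mass from escaping, in the following sense:
\begin{equation}\label{eq:tight}
\lim_{j\to\infty}\ \lim_{n\to-\infty}\ \sup_xM_{n,k}(x,A_j)=0\qquad\text{for all $k$ and all measurable }A_j\downarrow\emptyset\text{ in }E_k.
\end{equation}

\begin{thm}\label{thm:tail}
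The maximal coupling is successful if and only if both \eqref{eq:tail} and \eqref{eq:tight} hold.
\end{thm}

Condition \eqref{eq:tight} is automatic on finite spaces. By Dini's theorem, it is also automatic for strong Feller kernels on compact metric spaces. It cannot be omitted in general. On $\{0,1,2,\ldots\}$, let $0$ be absorbing and let each $x\ge1$ move to $x+1$. The only absolute probabilities are $\pi_n=\delta_0$, so \eqref{eq:tail} holds, yet $\beta(M_{n,k})=1$ for all $n\le k$.

\begin{proof}
Under weak ergodicity, the inner limit in \eqref{eq:tight} is $\pi_k(A_j)$, so \eqref{eq:tight} holds. We may therefore assume \eqref{eq:tight}. Finitely additive absolute probabilities exist, and satisfy $\pi_k(A_j)\le\sup_xM_{n,k}(x,A_j)$ for all $n\le k$. By \eqref{eq:tight} they are countably additive. So $\Pi_M$ is nonempty, and by Proposition~\ref{prop:weak} success is equivalent to $\card(\Pi_M)=1$. We show that the latter is equivalent to \eqref{eq:tail} by the argument of \citet{WL}.

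Suppose that $\Pi_M=\{\pi\}$, and let $A\in\mathcal T$ have $\bP_\pi(A)>0$. Since $A\in\sigma(X_j;j\le n)$ for every $n$, the process is still Markov with kernels $M$ under $\bP_\pi(\cdot\,|A)$. This law must equal $\bP_\pi$, so $\bP_\pi(A)=1$.

Conversely, assume \eqref{eq:tail}, and take $\pi,\tilde\pi\in\Pi_M$ and a measurable $C\subset E_k$. By reverse martingale convergence, $M_{n,k}(X_n,C)$ tends to $\pi_k(C)$ a.s.\ under $\bP_\pi$, and to $\tilde\pi_k(C)$ a.s.\ under $\bP_{\tilde\pi}$. The first convergence is a tail event, so it also holds a.s.\ under $\bP_{\tilde\pi}$. Hence $\pi_k(C)=\tilde\pi_k(C)$.
\end{proof}

\section{Perfect sampling for hidden Markov models}\label{sec:hmm}

\subsection{The model and the conditional signal}

Under $\bP$, let the signal $X$ have law $\bP_\pi$ for some $\pi\in\Pi_M$. Given $X$, the observations $(Y_n)_{n\in\T}$ are independent and take values in a standard Borel space $F$, and $Y_n$ has law $g_n(X_n,\cdot)\psi$. Here $\psi$ is a $\sigma$-finite measure and each $g_n$ is jointly measurable. Let $P^y$ be a regular conditional law of $X$ given $Y=y$, with marginals $\mu^y_k$. The phrase ``a.e.\ $y$'' refers to the law of $Y$.

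Put $\phi_1:=1$ and
\[
\phi_n(x,y):=\int M_n(x,dx')\,g_n(x',y_n)\,\phi_{n+1}(x',y)\in[0,\infty].
\]
When $0<\phi_n(x,y)<\infty$, define
\[
M^y_n(x,dx'):=\frac{M_n(x,dx')\,g_n(x',y_n)\,\phi_{n+1}(x',y)}{\phi_n(x,y)},
\]
and otherwise let $M^y_n(x,\cdot):=M_n(x,\cdot)$. The kernel $M_n^y$ depends on $y$ only through $y_n,\ldots,y_0$. The following standard fact is proved in the appendix.

\begin{lem}\label{lem:cond}
For a.e.\ $y$, $P^y$ is the law of a Markov chain with kernels $M^y$. In particular, $\mu^y\in\Pi_{M^y}$.
\end{lem}

\subsection{Successful coupling and conditional ergodicity}

For $\pi^y\in\Pi_{M^y}$, let $P_{\pi^y}$ be the law of the chain with kernels $M^y$ and marginals $\pi^y$. The next result extends Theorem~3 of \citet{WL}.

\begin{thm}\label{thm:hmm}
The following are equivalent.
\begin{enumerate}
\item For a.e.\ $y$, the maximal coupling for $M^y$ is successful.
\item For a.e.\ $y$, $M^y$ satisfies \eqref{eq:tight}, and $P^y(A)=P^y(A)^2=P_{\pi^y}(A)$ for all $A\in\mathcal T$ and $\pi^y\in\Pi_{M^y}$.
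\end{enumerate}
When they hold, for a.e.\ $y$ the common path $Z$ has law $P^y$, and $(Z_k,\ldots,Z_0)$ is obtained from the observations $y_{T_k+1},\ldots,y_0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cond}, $P^y$ is one of the laws $P_{\pi^y}$ for a.e.\ $y$. The identities in 2 are therefore \eqref{eq:tail} for $M^y$. Apply Theorems~\ref{thm:tail} and~\ref{thm:main}.
\end{proof}

\subsection{The optimal sampler}

A coupling must allow for every state at time $n$. A sampler for a given HMM need only allow for the conditional laws which the unread observations can produce. Algorithm~\ref{alg} can take full advantage of this.

Let $\cY_n:=\sigma(Y_{n+1},\ldots,Y_0)$, and let $U$ be a uniform variable independent of $(X,Y)$. A \emph{sampler for $X_k$} is a pair $(T,W)$ of measurable functions of $(Y,U)$, with $-\infty\le T<k$ and $W\in E_k$, such that:
\begin{itemize}
\item $\{T\ge n,\,W\in A\}\in\cY_n\vee\sigma(U)$ for all $n<k$ and all measurable $A$;
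\item $\bP(T>-\infty,\,W\in\cdot\,|\,Y)\le\mu^Y_k$ a.s.
\end{itemize}
It is \emph{exact} if $T>-\infty$ a.s., in which case $W$ has conditional law $\mu^Y_k$.

Let $\kappa_n(y,\cdot)$ be a regular conditional law of $Y$ given $\cY_n$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:essinf}
For $n<k$ and each $y$, there is a largest measure $\lambda^y_{n,k}$ which lies below $\mu^{y'}_k$ for $\kappa_n(y,\cdot)$-almost all $y'$. It is a measurable kernel in $(y_{n+1},\ldots,y_0)$. Up to null sets, $\lambda^Y_{n,k}$ is the largest $\cY_n$-measurable random measure lying a.s.\ below $\mu^Y_k$.
\end{lem}

\begin{thm}\label{thm:opt}
\leavevmode
\begin{enumerate}
\item Every sampler for $X_k$ satisfies $\bP(T\ge n\,|\,Y)\le|\lambda^Y_{n,k}|$ a.s., for all $n<k$.
\item Run Algorithm~\ref{alg} with the kernels $M^Y$ and with $a^{(n)}_k=\lambda^Y_{n,k}$ for $n<k\le0$. Then each $(T_k,Z_k)$ is a sampler for $X_k$, and equality holds in 1 for all $n<k$.
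\item An exact sampler for $X_k$ exists if and only if $|\lambda^Y_{n,k}|\to1$ a.s.\ as $n\to-\infty$. In that case $(Z_k,\ldots,Z_0)$ and $(X_k,\ldots,X_0)$ have the same conditional law given $Y$.
\item For a.e.\ $y$, $|\lambda^y_{n,k}|\ge\alpha(M^y_{n,k})$ for all $n<k$.
\end{enumerate}
\end{thm}

\begin{proof}
The random measure $\bP(T\ge n,W\in\cdot\,|\,Y)$ is $\cY_n$-measurable and lies below $\mu^Y_k$. So part 1 follows from Lemma~\ref{lem:essinf}.

Since $\cY_n\subset\cY_{n-1}$, the same lemma gives $\lambda^Y_{n,k}\le\lambda^Y_{n-1,k}$ a.s. For $n<k-1$, the random measure $\lambda^Y_{n,k-1}M^Y_k$ is $\cY_n$-measurable and lies below $\mu^Y_{k-1}M^Y_k=\mu^Y_k$. Hence it lies below $\lambda^Y_{n,k}$ a.s. The input to Algorithm~\ref{alg} is thus a.s.\ admissible and increasing.

Choose the kernels in \eqref{eq:B} at stage $n$ to be measurable in $(y_{n+1},\ldots,y_0)$. Set them to zero on the null set of these observations where the inequalities needed at that stage fail. Proposition~\ref{prop:alg}, applied for fixed $y$, gives
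\[
\bP(T_k\ge n,\,Z_k\in\cdot\,|\,Y)=\lambda^Y_{n,k}\le\mu^Y_k\quad\text{a.s.}
\]
This proves part 2, and with part 1 it gives the criterion in part 3. The law of $(Z_k,\ldots,Z_0)$ follows from Proposition~\ref{prop:alg} and Lemma~\ref{lem:cond}.

Finally, for a.e.\ $y$ and $\kappa_n(y,\cdot)$-almost all $y'$, the sequences $y$ and $y'$ agree after time $n$, and $\mu^{y'}_k=\mu^{y'}_nM^y_{n,k}\ge\underline{M^y_{n,k}}$. Hence $\lambda^y_{n,k}\ge\underline{M^y_{n,k}}$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{A homogeneous counterexample for independent maps}

The passage to blocks in part 1 of Theorem~\ref{thm:maps} is needed even for homogeneous chains. Let $E$ be the real projective plane, that is, the unit sphere with antipodal points identified. Let $K(x,\cdot)$ be uniform on the great circle orthogonal to $x$.

After two steps from $x$, the polar angle $\theta$ about $x$ and the azimuth are independent and uniform. So $K^2(x,\cdot)$ has density $2/(\pi\sin\theta)\ge2/\pi$ with respect to the uniform law, and the chain is weakly ergodic. For $x\ne x'$, however, the two great circles meet in one point of $E$, so $K(x,\cdot)$ and $K(x',\cdot)$ are mutually singular. Under any coupling by independent maps, two trajectories from distinct points a.s.\ never meet.

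\subsection{Sharpness of the product inequality}\label{sec:sharp}

On $\mathbb Z/N\mathbb Z$, let $S$ be the shift $x\mapsto x+1$, and let $V(x,\cdot)$ be uniform on the complement of $\{x\}$. Put $K:=bS+(1-b)V$, where $0<b<1$. Then $\beta(K)\to b$ as $N\to\infty$. Since $S$ and $V$ commute,
\[
K^r(x,x+r-1)=\sum_{l=0}^r\binom rl b^{r-l}(1-b)^l\,V^l(0,l-1).
\]
The terms with $l=0$ and $l=1$ vanish, and $V^l(0,l-1)\le1/(N-1)$ for the others. Therefore
\[
\liminf_{N\to\infty}\,(1-\alpha(K^r))\ge b^r+(1-b)\,rb^{r-1}.
\]
The bound of Proposition~\ref{prop:product} tends to $rb^{r-1}$. For every $r$, the ratio of the two tends to $1$ as $b\to0$.

\subsection{Examples for hidden Markov models}

\citet{WL} give two four-state models for which $M^y$ is not weakly ergodic, so that every backward coupling fails. In the first, the signal is a lazy rotation of $\mathbb Z/4\mathbb Z$ and its parity is observed. By the symmetry $x\mapsto x+2$, $\mu^y_k$ is uniform on the two states of parity $y_k$. In the second, the transition matrix is reducible but the pairs $(X_n,Y_n)$ are independent. In both models $\mu^y_k$ depends only on $y_k$. The sampler of Theorem~\ref{thm:opt} therefore has $T_k=k-1$ a.s.

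Conditional tail triviality alone does not guarantee that an exact sampler exists. We use an example usually attributed to Furstenberg. Let $(\xi_n)$ be i.i.d.\ signs with mean in $(0,1)$, and put $X_n=(\xi_{n-1},\xi_n)$ and $Y_n=\xi_{n-1}\xi_n$. The observations determine all the products $\xi_0\xi_n$. By the law of large numbers they determine $\xi_0$, and hence $X$. Thus $P^y$ is a point mass. Given finitely many observations, both values of $\xi_0$ have positive probability. So $\lambda^Y_{n,0}=0$ a.s.\ for every $n$, and no exact sampler for $X_0$ exists.

\subsection{Outlook}

Our optimality statements count the kernels or observations which are read, not arithmetic operations. On a finite space the measures $\underline{M_{n,k}}$ are column minima of matrix products. On other spaces they, like the $\lambda^y_{n,k}$, may be hard to compute. Proposition~\ref{prop:alg} allows any tractable minorants to be used instead, provided they are admissible and increasing.

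Trajectories of the maximal coupling which meet before they join the common path may separate again. We have not settled whether every weakly ergodic chain has a successful coupling generated by one random map per time step, if the maps are allowed to depend on one another.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Put $b_j:=\beta(K_j)$ and $L_j:=K_{j+1}\cdots K_r$, with $L_r=Id$. Fix a point $x_0$ and let $\mu_j:=\delta_{x_0}K_1\cdots K_j$, so that $\mu_jL_j=\mu_r$. Define measures
\[
R_j:=\int\mu_j(dy)\,(L_j(y,\cdot)-\mu_r)^+\quad(1\le j<r),\qquad R_r:=\mu_r.
\]
For $j<r$ we have $|R_j|\le\beta(L_j)$. Hence $|R_j|\le\prod_{i>j}b_i$ for all $j$.

Given $x$, put $\sigma_0:=\delta_x$. Define $\sigma_j$, $f_j$ and $c_j:=|\sigma_j|$ recursively by the Jordan decompositions
\begin{equation}\label{eq:jordan}
\sigma_{j-1}K_j-c_{j-1}\mu_j=\sigma_j-f_j\mu_j.
\end{equation}
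The negative part of the left side is at most $c_{j-1}\mu_j$, so we may take $0\le f_j\le c_{j-1}$. The left side equals $(\sigma_{j-1}-c_{j-1}\mu_{j-1})K_j$ and has total mass zero. Hence $\mu_j(f_j)=c_j\le c_{j-1}b_j$, and so $c_j\le b_1\cdots b_j$.

For $j<r$, apply $L_j$ to \eqref{eq:jordan} to get
\begin{align*}
\sigma_{j-1}L_{j-1}-c_{j-1}\mu_r&=\sigma_jL_j-c_j\mu_r-\int\mu_j(dy)f_j(y)\,(L_j(y,\cdot)-\mu_r)\\
&\ge\sigma_jL_j-c_j\mu_r-c_{j-1}R_j.
\end{align*}
Also $\sigma_{r-1}L_{r-1}-c_{r-1}\mu_r\ge-c_{r-1}R_r$. Combining these inequalities gives
\[
K_1\cdots K_r(x,\cdot)\ge\mu_r-\sum_{j=1}^rb_1\cdots b_{j-1}R_j.
\]
The right side does not depend on $x$. Its positive part is therefore a common minorant, and has mass at least $1-\sum_j\prod_{i\ne j}b_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
We first show that, for every $S\subset E_n$ and $f:E_k\to[0,1]$,
\begin{equation}\label{eq:corr}
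\bE\prod_{z\in\Phi_{n,k}(S)}f(z)\ge\prod_{x\in S}M_{n,k}f(x).
\end{equation}
This is trivial for $n=k$. Suppose that it holds with $n+1$ in place of $n$, and put $u:=M_{n+1,k}f$. Given $\Phi_{n+1}$, the conditional expectation of the product on the left is at least
\[
\prod_{w\in\Phi_{n+1}(S)}u(w)\ge\prod_{x\in S}u(\Phi_{n+1}(x)),
\]
because $0\le u\le1$. The last factors are independent, so taking expectations gives \eqref{eq:corr}.

Write $K:=M_{n,k}$, $\delta:=1-\beta(K)$ and $s:=\card(E_k)$. Fix $z\in E_k$. List the numbers $K(x,z)$, $x\in S$, as $p_0\ge\cdots\ge p_D$, and put $t(z):=p_1+\cdots+p_D$. Apply \eqref{eq:corr} to the indicator of $E_k\setminus\{z\}$:
\[
\bQ(z\in\Phi_{n,k}(S))\le\sum_{j=0}^Dp_j\prod_{i<j}(1-p_i)\le p_0+\sum_{j=1}^Dp_je^{-(p_1+\cdots+p_j)}\le p_0+1-e^{-t(z)}.
\]
The middle step uses $p_0\ge p_j$, and the last compares the sum with $\int_0^{t(z)}e^{-v}\,dv$. For $t\ge0$ we have $1-e^{-t}\le t-h(t)$, where $h(t):=t^2/(2+t)$ is increasing and convex. Summing over $z$ gives
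\[
\bE[\card(\Phi_{n,k}(S))-1]\le D-\sum_zh(t(z)).
\]
For any $x_0\in S$,
\[
\sum_z\max_{x\in S}K(x,z)\le1+\sum_{x\in S\setminus\{x_0\}}\sum_z(K(x,z)-K(x_0,z))^+\le1+D\beta(K).
\]
Hence $\sum_zt(z)\ge\delta D$, and Jensen's inequality gives
\[
\sum_zh(t(z))\ge s\,h(\delta D/s)=\frac{\delta^2D^2}{2s+\delta D}.
\]
If $D\le2s$, this is at least $cD^2$, and $D-cD^2\le D/(1+cD)$. If $D>2s$, then $D/(1+cD)\ge4s/3$, whereas the image has at most $s$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Given $\sigma(X_j,Y_j;j<n)$, the vector $(X_n,Y_n,\ldots,Y_0)$ has law
\[
M_n(X_{n-1},dx)\,g_n(x,y_n)\,\phi_{n+1}(x,y)\,\psi(dy_n)\cdots\psi(dy_0).
\]
Its marginal density in $(y_n,\ldots,y_0)$ is $\phi_n(X_{n-1},\cdot)$, so $0<\phi_n(X_{n-1},Y)<\infty$ a.s. By Bayes' formula, $M^Y_n(X_{n-1},\cdot)$ is a conditional law of $X_n$ given $Y$ and $(X_j)_{j<n}$. Test this statement against a countable determining class of cylinder sets, for each $n$. Outside one null set of $y$, it follows that $X$ is Markov with kernels $M^y$ under $P^y$.
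\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:essinf}]
Put $\bar\mu^y:=\int\kappa_n(y,dy')\mu^{y'}_k$. Let $q(y,y',\cdot)$ be a density of the part of $\mu^{y'}_k$ which is absolutely continuous with respect to $\bar\mu^y$. Choose $q$ jointly measurable and depending on $y$ only through $y_{n+1},\ldots,y_0$. Define
\[
\lambda^y_{n,k}(dz):=\Big(\essinf_{y'}q(y,y',z)\Big)\,\bar\mu^y(dz),
\]
the essential infimum being taken under $\kappa_n(y,\cdot)$. It is measurable in $(y,z)$, since it is at least $t$ exactly when $\kappa_n(y,\{y':q(y,y',z)<t\})=0$. By Fubini's theorem, $\lambda^y_{n,k}\le\mu^{y'}_k$ for almost all $y'$.

Suppose that $\lambda\le\mu^{y'}_k$ for almost all $y'$. Then $\lambda\le\bar\mu^y$, and for almost all $y'$ the density of $\lambda$ is $\bar\mu^y$-a.e.\ at most $q(y,y',\cdot)$. Fubini's theorem now gives $\lambda\le\lambda^y_{n,k}$.

An inequality between finite measures can be checked on a countable generating algebra, so it is a measurable condition on parameters. The last assertion of the lemma therefore follows by conditioning on $\cY_n$.
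\end{proof}

\end{document}
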